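\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{{\mathrm i}}
\newcommand{\e}{{\mathrm e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title[Uniform asymptotics of the sine kernel determinant]{An elementary proof of the uniform asymptotics of the sine kernel determinant in a varying external potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_s$ be the sine kernel operator on $L^2(-1,1)$ and $\gamma=1-\e^{-2v}$. Bothner, Deift, Its and Krasovsky proved by Riemann-Hilbert methods that the Basor-Widom expansion of $\ln\det(I-\gamma K_s)$ holds with error $\mathcal{O}((v+v^3)/s)$ for $0\leq v<s^{1/3}$. We give a short self-contained proof, based on a monotonicity property and one integration by parts. It yields the error bound $(v^2+|v|^3)/s$ for all real $v$ with $|v|<\pi s/4$.
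\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:1}

For $s>0$ let $K_s$ be the integral operator on $L^2(-1,1)$ with kernel $K_s(\lambda,\mu)=\frac{\sin s(\lambda-\mu)}{\pi(\lambda-\mu)}$. The subject of this note is the determinant
\begin{equation*}
	D=\det(I-\gamma K_s),\qquad \gamma=1-\e^{-2v},\quad v\in\mathbb{R}.
\end{equation*}
It is the partition function of the bulk scaled log gas of GUE eigenvalues in a potential which equals $2v$ on an interval of $\frac{2s}{\pi}$ mean spacings and vanishes elsewhere. With $G$ the Barnes function, define $r(s,v)$ by
\begin{equation}\label{e:1}
	\ln\det(I-\gamma K_s)=-\frac{4v}{\pi}s+\frac{2v^2}{\pi^2}\ln(4s)+2\ln\left[G\Big(1+\frac{\im v}{\pi}\Big)G\Big(1-\frac{\im v}{\pi}\Big)\right]+r(s,v).
\end{equation}
Basor and Widom \cite{BW}, and later Budylin and Buslaev \cite{BB}, showed that $r(s,v)\to0$ as $s\to\infty$ with $v$ fixed; see also \cite{BIP,Ch}. The analysis in \cite{BDIK1} of the transition to $\gamma=1$ requires a bound on $r$ when $v$ grows with $s$. Such a bound, for $0\leq v<s^{1/3}$, is the main theorem of Bothner, Deift, Its and Krasovsky in \cite{BDIK2}.

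Two derivations are given in \cite{BDIK2}. The first is a nonlinear steepest descent analysis with confluent hypergeometric parametrices in shrinking disks. It covers $v<s^{1/3-\epsilon}$ and takes the constant term from the fixed $v$ result. The second reaches the full range. It writes $D$ as a limit of Toeplitz determinants, follows the dependence on $v$ through the Riemann-Hilbert analysis of merging singularities in \cite{CK}, and uses the Fisher-Hartwig formula. More recently Azimifard \cite{A} treated $-A\ln s\leq v\leq0$, again by steepest descent, with the bound $r=\mathcal{O}_A((1+|v|)^4s^{-1}\ln^2s)$.

We prove the following statement, which contains these estimates, using only calculus, Cauchy's formula and basic Fourier analysis.

\begin{theo}\label{theo:1}
The function $r(s,v)$ is smooth in $s>0$. For all $v\in\mathbb{R}$ and $s>\frac{4}{\pi}|v|$,
\begin{equation}\label{e:2}
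	\Big|\frac{\partial r}{\partial s}(s,v)\Big|\leq\frac{v^2+|v|^3}{s^2}
\end{equation}
and
\begin{equation}\label{e:3}
	|r(s,v)|\leq\frac{v^2+|v|^3}{s}.
\end{equation}
\end{theo}

Since $\frac{4}{\pi}s^{1/3}<s$ for $s\geq2$, and $2v^2\leq v+v^3$ for $v\geq0$, the theorem of \cite{BDIK2} follows with explicit constants.

\begin{cor}[\cite{BDIK2}, Theorem 1.2]
For $s\geq2$ and $0\leq v<s^{1/3}$, the remainder in \eqref{e:1} is differentiable in $s$ and satisfies $|r(s,v)|\leq\frac12\frac{v}{s}+\frac32\frac{v^3}{s}$.
\end{cor}

The uniformity in $v$ has a simple source. The function $h=-\frac12\partial_s\ln D$ is governed by differential equations in which $\gamma$ does not appear, and it increases with $s$ to the limit $2v/\pi$. This monotonicity forces the solution of the equations to be of size $\mathcal{O}(|v|)$ as soon as $s>\frac4\pi|v|$, and one integration by parts then gives \eqref{e:2}. The norm of $(I-\gamma K_s)^{-1}$, which can be exponentially large in $v$, is used only to compute limits with $v$ bounded.

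To pass from \eqref{e:2} to \eqref{e:3} we need the constant of integration.

\begin{prop}\label{prop:const}
For each fixed $v\in\mathbb{R}$ we have $r(s,v)\to0$ as $s\to\infty$.
\end{prop}

This is the classical result of \cite{BW,BB}. If it is quoted, as in \cite{BDIK2}, the proof of Theorem \ref{theo:1} ends with Section \ref{sec:2}. We also prove it directly, so that no asymptotic result for determinants is assumed anywhere.

\begin{rem}
The identities in Subsection \ref{sec:21} are known, and are derived here for completeness. Equation \eqref{p:2} is Krein's equation for continuous analogues of orthogonal polynomials, cf.\ \cite{W}. The resolvent formula \eqref{p:4} is that of \cite{IIKS}, and the commutation of $K_s$ with the finite Fourier transform is classical \cite{SP}. Lemma \ref{lem:2} is a form of the Painlev\'e V system of Jimbo, Miwa, M\^ori and Sato \cite{JMMS} and includes a relation due to Gaudin; see the account of Tracy and Widom \cite{TW}. For fixed $v$ this system has long been used to obtain large $s$ expansions, e.g.\ in \cite{MT,IAC}. Differentiating in $\gamma$ to find a constant term is also standard, and the combination $\ln D+2sh$ of Section \ref{sec:3} occurs in the action integral formula of \cite{BIP}. What appears to be new is the use of monotonicity to get estimates uniform in $v$, and the evaluation of the constant from an $L^2$ approximation alone.
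\end{rem}

\subsection{Outline of the paper}
In Section \ref{sec:2} we derive the differential equations, find the limit of $h$, bound the solution, and deduce Theorem \ref{theo:1} from Proposition \ref{prop:const}. In Section \ref{sec:3} we prove Proposition \ref{prop:const} by reducing the constant term to the Dirichlet integral of an elementary function.

\section{Estimating the remainder in \eqref{e:1} by differential equation techniques}\label{sec:2}

All terms in \eqref{e:1} vanish for $v=0$, so we assume $v\neq0$ and put
\begin{equation*}
	k=\frac{2v}{\pi},\qquad 1-\gamma=\e^{-\pi k}.
\end{equation*}
A prime denotes $\partial/\partial s$. Integrals and $L^2$ norms are taken over $(-1,1)$ unless indicated otherwise, and $\hat\varphi(t)=\int\e^{\im t\lambda}\varphi(\lambda)\,\d\lambda$. From now on the symbols $\mathcal{O}$ and $o$ refer to estimates which are uniform for $k$ in bounded sets. All bounds needed for large $k$ have explicit constants.

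\subsection{Differential identities}\label{sec:21}
The operator $K_s$ is a compression of the orthogonal projection onto frequencies in $(-s,s)$. Hence $0\leq K_s\leq I$, $D>0$, and $Q=(I-\gamma K_s)^{-1}$ exists with $\|Q\|\leq\e^{2|v|}$. Set
\begin{equation*}
	f(\lambda)=\e^{\im s\lambda},\qquad F=Qf,\qquad u_s=\bar fF.
\end{equation*}
The kernel of $K_s$ is entire in $(s,\lambda,\mu)$, so $D$ and $F=f+\gamma K_sF$ are smooth in $s\geq0$, $\gamma<1$ and $\lambda\in[-1,1]$. The kernel is also real, symmetric and invariant under $(\lambda,\mu)\mapsto(-\lambda,-\mu)$. Thus $\bar F=Q\bar f$ and $F(-\lambda)=\overline{F(\lambda)}$, and in particular $\hat u_s$ is real. We introduce real functions $h,b,\rho,p,q$ of $s$ by
\begin{equation}\label{p:1}
	h=\frac{\gamma}{2\pi}\int\bar fF\,\d\lambda,\qquad b=\frac{\gamma}{2\pi}\int fF\,\d\lambda,\qquad \rho=\frac{\gamma}{\pi}|F(1)|^2,\qquad p+\im q=\frac{\gamma}{\pi}F(1)^2.
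\end{equation}
Note that $h=\frac{\gamma}{2\pi}\hat u_s(0)$, $b=\frac{\gamma}{2\pi}\hat u_s(2s)$ and $p^2+q^2=\rho^2$.

\begin{lem}\label{lem:1}
We have
\begin{equation}\label{p:2}
	F'=\im\lambda F+2b\bar F
\end{equation}
and
\begin{equation}\label{p:3}
	t\,\hat u_s(t)=2\Im\Big(F(1)\overline{F(1-t/s)}\Big),\qquad 0\leq t\leq 2s.
\end{equation}
\end{lem}

\begin{proof}
Apply $\partial_s-\im\lambda$ to $F=f+\gamma K_sF$. Since $(\partial_s-\im\lambda)f=0$ and $\big(\partial_s-\im(\lambda-\mu)\big)K_s(\lambda,\mu)=\frac1\pi\overline{f(\lambda)}f(\mu)$, we get $(I-\gamma K_s)(F'-\im\lambda F)=2b\bar f$. This is \eqref{p:2}.

Let $R(\lambda,\mu)$ be the kernel of $QK_s$. The commutator $[\lambda,K_s]$ has kernel $\frac1\pi\Im\big(f(\lambda)\overline{f(\mu)}\big)$, and $[\lambda,QK_s]=Q[\lambda,K_s]Q$. Therefore
\begin{equation}\label{p:4}
	(\lambda-\mu)R(\lambda,\mu)=\frac1\pi\Im\big(F(\lambda)\overline{F(\mu)}\big).
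\end{equation}
Next let $\mathcal{F}$ be the operator on $L^2(-1,1)$ with kernel $\e^{-\im s\lambda\mu}$. Then $K_s=\frac{s}{2\pi}\mathcal{F}\mathcal{F}^*=\frac{s}{2\pi}\mathcal{F}^*\mathcal{F}$, so $\mathcal{F}$ commutes with $Q$. Applying $Q$ to $K_s(\cdot,1)=\frac{s}{2\pi}\mathcal{F}f$ gives
\begin{equation*}
	R(\lambda,1)=\frac{s}{2\pi}(\mathcal{F}F)(\lambda)=\frac{s}{2\pi}\hat u_s\big(s(1-\lambda)\big).
\end{equation*}
Now \eqref{p:3} is \eqref{p:4} with $\lambda=1-t/s$ and $\mu=1$.
\end{proof}

\begin{lem}\label{lem:2}
For $s>0$,
\begin{equation}\label{p:5}
	(\ln D)'=-2h,\qquad h'=\frac{q^2}{2s^2},\qquad h=\rho-\frac{q^2}{2s},\qquad (pq)'=2\rho^2-4q^2+\frac{2\rho q^2}{s}.
\end{equation}
\end{lem}

\begin{proof}
The operator $K_s'$ has the rank two kernel $\frac1\pi\Re\big(f(\lambda)\overline{f(\mu)}\big)$, so $(\ln D)'=-\gamma\tr(QK_s')=-2h$. Taking $t=2s$ in \eqref{p:3} gives $b=q/(2s)$. By \eqref{p:2} we have $(\bar fF)'=2b\bar f\bar F$, whence $h'=2b^2=q^2/(2s^2)$. At $\lambda=1$, equation \eqref{p:2} yields
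\begin{equation*}
	p'=-2q+\frac{2\rho q}{s},\qquad q'=2p,\qquad \rho'=\frac{2pq}{s}.
\end{equation*}
These equations give the formula for $(pq)'$. They also show that $\rho-q^2/(2s)=\rho-2sb^2$ has the same derivative as $h$. Both functions tend to $\gamma/\pi$ as $s\downarrow0$, so they are equal.
\end{proof}

\subsection{The limit of $h$}
In terms of $u_s$, the equation $F=f+\gamma K_sF$ reads
\begin{equation}\label{p:6}
	(I-\gamma T_s)u_s=1,\qquad (T_s\varphi)(\lambda)=\overline{f(\lambda)}\,\big(K_s(f\varphi)\big)(\lambda)=\frac{1}{2\pi}\int_0^{2s}\e^{-\im t\lambda}\hat\varphi(t)\,\d t.
\end{equation}
For $s=\infty$ this is a classical singular integral equation. We shall see that it is solved by
\begin{equation*}
	u(\lambda)=\e^{v}\Big(\frac{1-\lambda}{1+\lambda}\Big)^{\im k/2},\qquad -1<\lambda<1.
\end{equation*}

\begin{lem}\label{lem:3}
We have $\hat u(t)=\mathcal{O}(t^{-1})$ for $t>0$, and $\|u_s-u\|=\mathcal{O}(s^{-1/2})$. Moreover $h\to k$ as $s\to\infty$.
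\end{lem}

\begin{proof}
Take the principal branch of
\begin{equation*}
	U(\lambda)=\Big(\frac{\lambda-1}{\lambda+1}\Big)^{\im k/2},\qquad\lambda\in\mathbb{C}\setminus[-1,1].
\end{equation*}
Then $|U|\leq\e^{|v|}$, and $U(\lambda)=1-\im k\lambda^{-1}+\mathcal{O}(\lambda^{-2})$ at infinity. The boundary values of $U$ on $(-1,1)$ are $u$ from below and $(1-\gamma)u$ from above. In particular $u$ has the bounded analytic continuation $U/(1-\gamma)$ to the upper half-plane. Moving the path of integration in $\hat u(t)$ to the half-lines $\pm1+\im(0,\infty)$ gives $\hat u(t)=\mathcal{O}(t^{-1})$.

By Cauchy's formula, for $\Im\lambda<0$,
\begin{equation}\label{p:7}
	U(\lambda)=1+\frac{\gamma}{2\pi\im}\int\frac{u(\mu)\,\d\mu}{\lambda-\mu}=1+\frac{\gamma}{2\pi}\int_0^\infty\e^{-\im t\lambda}\hat u(t)\,\d t.
\end{equation}
Let $\Im\lambda\uparrow0$, with convergence in $L^2$, and subtract \eqref{p:6}:
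\begin{equation*}
	(I-\gamma T_s)(u-u_s)=\frac{\gamma}{2\pi}\int_{2s}^\infty\e^{-\im t\lambda}\hat u(t)\,\d t.
\end{equation*}
By Plancherel's theorem the right side has norm $\mathcal{O}(s^{-1/2})$. Since $\|(I-\gamma T_s)^{-1}\|=\|Q\|\leq\e^{2|v|}$, so does $u-u_s$. Consequently $h=\frac{\gamma}{2\pi}\hat u_s(0)\to\frac{\gamma}{2\pi}\hat u(0)$. Comparing the coefficients of $\lambda^{-1}$ in the first equality of \eqref{p:7} shows that this limit is $k$.
\end{proof}

\subsection{An a priori bound}
The rest of this section uses only \eqref{p:5}, the relation $p^2+q^2=\rho^2$, the sign of $\rho$, and the limit $h\to k$.

\begin{lem}\label{lem:4}
For $s>2|k|$ we have $|\rho|\leq2|k|$ and $|\rho-k|\leq2k^2/s$.
\end{lem}

\begin{proof}
Since $h'\geq0$ and $h\to k$, we have $h\leq k$ for all $s$.

Let $k>0$. Then $0\leq\rho=h+q^2/(2s)\leq k+\rho^2/(2s)$, and for $s>2k$ this inequality excludes the value $\rho=2k$. By continuity, either $\rho<2k$ on all of $(2k,\infty)$, or $\rho>2k$ on all of it. The second case is impossible, because $(sh)'=\rho$ by \eqref{p:5}, while $sh\leq ks$.

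Let $k<0$. Then $h\leq k<0$ and $h\leq\rho\leq0$. Thus $q^2\leq h^2$ and $(1/|h|)'=h'/h^2\leq1/(2s^2)$. Integration from $s$ to $\infty$ gives $1/|h|\geq1/|k|-1/(2s)$. Hence $|\rho|\leq|h|\leq2|k|$ for $s>2|k|$.

In both cases $q^2\leq4k^2$ on $(2|k|,\infty)$. There both $k-h=\int_s^\infty h'$ and $\rho-h=q^2/(2s)$ lie in $[0,2k^2/s]$, which proves the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}
We integrate $h'=q^2/(2s^2)$ by parts, using the last identity in \eqref{p:5}. That is, we set
\begin{equation*}
	J=h+\frac{k^2}{4s}+\frac{pq}{8s^2}\qquad\text{and find}\qquad J'=\frac{\rho^2-k^2}{4s^2}+\frac{\rho q^2-pq}{4s^3}.
\end{equation*}
Let $s>2|k|=\frac4\pi|v|$. By Lemma \ref{lem:4},
\begin{equation*}
	|\rho^2-k^2|\leq\frac{6|k|^3}{s},\qquad|\rho q^2|\leq8|k|^3,\qquad|pq|\leq\frac{\rho^2}{2}\leq2k^2.
\end{equation*}
So $|J'|\leq(k^2+7|k|^3)/(2s^3)$. Since $J\to k$ as $s\to\infty$, it follows that $|J-k|\leq(k^2+7|k|^3)/(4s^2)$. By \eqref{e:1} and \eqref{p:5},
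\begin{equation}\label{p:8}
	r'=-2h+2k-\frac{k^2}{2s}=-2(J-k)+\frac{pq}{4s^2},
\end{equation}
and therefore
\begin{equation*}
	s^2|r'|\leq k^2+\frac72|k|^3=\frac{4}{\pi^2}v^2+\frac{28}{\pi^3}|v|^3\leq v^2+|v|^3.
\end{equation*}
This proves \eqref{e:2}. Integrating from $s$ to $\infty$ with $v$ fixed and using Proposition \ref{prop:const}, we obtain \eqref{e:3}.\qed

\section{The constant term -- proof of Proposition \ref{prop:const}}\label{sec:3}

We shall use Lemmas \ref{lem:1}--\ref{lem:4} and \eqref{e:2}, none of which depends on Proposition \ref{prop:const}. Let $\gamma_E$ be Euler's constant and
\begin{equation*}
	\omega=\frac{\gamma(1-\gamma)}{2\pi},\qquad S(k)=\sum_{n=1}^\infty\frac{k^2}{n(k^2+4n^2)},\qquad B(k)=2\ln\left[G\Big(1+\frac{\im k}{2}\Big)G\Big(1-\frac{\im k}{2}\Big)\right].
\end{equation*}
The product which defines $G$, see \cite[5.17.3]{NIST}, gives
\begin{equation}\label{c:1}
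	B(k)=\frac{1+\gamma_E}{2}k^2+2\sum_{n=1}^\infty\left[n\ln\Big(1+\frac{k^2}{4n^2}\Big)-\frac{k^2}{4n}\right],\qquad\frac{\d B}{\d k}=k\big(1+\gamma_E-S(k)\big).
\end{equation}

\begin{lem}\label{lem:5}
For every $s>0$,
\begin{equation}\label{c:2}
	\frac{\partial}{\partial k}\big(\ln D+2sh\big)=\omega\int_0^{2s}t\,\hat u_s(t)^2\,\d t.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{p:4} and $F=fu_s$,
\begin{equation*}
	\partial_\gamma\ln D=-\tr(QK_s)=-\frac1\pi\Im\int\bar F\,\partial_\lambda F\,\d\lambda=-\frac s\pi\|u_s\|^2-\frac1\pi\Im\int\bar u_s\,\partial_\lambda u_s\,\d\lambda.
\end{equation*}
Differentiating \eqref{p:6} in $\lambda$, we see that the last integral equals $-\frac{\im\gamma}{2\pi}\int_0^{2s}t\,\hat u_s(t)^2\,\d t$. On the other hand $\partial_\gamma(\gamma Q)=Q^2$, so \eqref{p:1} gives $\partial_\gamma(2sh)=\frac s\pi\|Qf\|^2=\frac s\pi\|u_s\|^2$. Add the two derivatives and use $\d\gamma/\d k=\pi(1-\gamma)$.
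\end{proof}

We first evaluate a damped version of the integral in \eqref{c:2}, with $u$ in place of $u_s$.

\begin{lem}\label{lem:6}
As $\varepsilon\downarrow0$,
\begin{equation}\label{c:3}
	\omega\int_0^\infty t\,\hat u(t)^2\e^{-2\varepsilon t}\,\d t=-k\ln\varepsilon-kS(k)+o(1).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{p:7} and Plancherel's theorem on each horizontal line,
\begin{equation*}
	\iint_{\Im\lambda<-\varepsilon}\Big|\frac{\d U}{\d\lambda}\Big|^2\d A=\frac{\gamma^2}{4\pi}\int_0^\infty t\,\hat u(t)^2\e^{-2\varepsilon t}\,\d t,
\end{equation*}
where $\d A$ is area measure. The left side is conformally invariant. We map the lower half-plane onto a strip by $\frac{\lambda-1}{\lambda+1}=\e^{\sigma-\im\tau}$, $\sigma\in\mathbb{R}$, $0<\tau<\pi$. Then
\begin{equation*}
	U=\e^{\im k(\sigma-\im\tau)/2},\qquad\Im\lambda=-\frac{\sin\tau}{\cosh\sigma-\cos\tau}.
\end{equation*}
The integrand becomes $\frac{k^2}{4}\e^{k\tau}$, and the domain becomes $|\sigma|<\ell(\tau)$, where
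\begin{equation*}
	\ell=\operatorname{arccosh}X,\qquad X=\max\{1,\ \cos\tau+\varepsilon^{-1}\sin\tau\}.
\end{equation*}
Since $4\pi\omega/\gamma^2=2/(\e^{\pi k}-1)$, the left side of \eqref{c:3} equals
\begin{equation*}
	k\int_0^\pi\ell(\tau)\,m(\tau)\,\d\tau,\qquad m(\tau)=\frac{k\,\e^{k\tau}}{\e^{\pi k}-1}=\mathcal{O}(1).
\end{equation*}
We have $\ln X\leq\ell\leq\ln(2X)$, and $\frac12\sin\tau\leq\varepsilon X\leq2$ for $\varepsilon\leq1$. By dominated convergence, $\ell+\ln\varepsilon\to\ln(2\sin\tau)$ in $L^1(0,\pi)$. The lemma now follows from
\begin{equation*}
	\int_0^\pi m(\tau)\cos(2n\tau)\,\d\tau=\frac{k^2}{k^2+4n^2}\quad(n\geq0),\qquad\ln(2\sin\tau)=-\sum_{n=1}^\infty\frac{\cos(2n\tau)}{n},
\end{equation*}
where the series converges in $L^2(0,\pi)$.
\end{proof}

To prove Proposition \ref{prop:const}, fix $w\geq1$. Write the right side of \eqref{c:2} as $I_1+I_2$ by inserting the factors $\e^{-wt/s}$ and $1-\e^{-wt/s}$ into the integral. Below, $o(1)$ refers to $s\to\infty$ with $w$ fixed, and the constants in $\mathcal{O}$ do not depend on $w$.

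For $I_1$, put $\delta=\chi_{(0,2s)}\hat u_s-\hat u$. By Lemma \ref{lem:3} and Plancherel's theorem, its norm in $L^2(0,\infty)$ is $\|\delta\|=\mathcal{O}(s^{-1/2})$. As $t\,\hat u(t)=\mathcal{O}(1)$ and $t\,\e^{-wt/s}\leq s/w$, the Cauchy-Schwarz inequality gives
\begin{equation*}
	\int_0^\infty t\,\big|2\hat u\delta+\delta^2\big|\,\e^{-wt/s}\,\d t=\mathcal{O}\Big(\sqrt{\frac sw}\,\|\delta\|+\frac sw\|\delta\|^2\Big)=\mathcal{O}(w^{-1/2}).
\end{equation*}
Hence Lemma \ref{lem:6} with $\varepsilon=w/(2s)$ yields
\begin{equation}\label{c:4}
	I_1=k\ln\frac{2s}{w}-kS(k)+\mathcal{O}(w^{-1/2})+o(1).
\end{equation}

For $I_2$, substitute $t=sy$ and use \eqref{p:3} together with $2(\Im z)^2=|z|^2-\Re(z^2)$:
\begin{equation*}
	I_2=2\omega\int_0^2\Big[|u_s(1)|^2|u_s(1-y)|^2-\Re\Big(\e^{2\im sy}u_s(1)^2\,\overline{u_s(1-y)}^{\,2}\Big)\Big]\frac{1-\e^{-wy}}{y}\,\d y.
\end{equation*}
Here $2\omega|u_s(1)|^2=(1-\gamma)\rho=(1-\gamma)k+o(1)$ by Lemma \ref{lem:4}, and the last factor is bounded by $w$. By Lemma \ref{lem:3} we may therefore replace $u_s(1-y)$ by $u(1-y)$, at the cost $o(1)$. The oscillatory term then tends to zero by the Riemann-Lebesgue lemma. It does so uniformly for bounded $k$, since $u^2\in L^1(-1,1)$ depends continuously on $k\in\mathbb{R}$. As $(1-\gamma)|u|^2=1$, we are left with
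\begin{equation}\label{c:5}
	I_2=k\int_0^2\frac{1-\e^{-wy}}{y}\,\d y+o(1)=k\big(\ln(2w)+\gamma_E\big)+\mathcal{O}(\e^{-2w})+o(1).
\end{equation}

Add \eqref{c:4} and \eqref{c:5}, and let first $s\to\infty$ and then $w\to\infty$. In view of \eqref{c:1},
\begin{equation*}
	\frac{\partial}{\partial k}\big(\ln D+2sh\big)=k\ln(4s)+\frac{\d B}{\d k}-k+o(1),\qquad s\to\infty,
\end{equation*}
uniformly for bounded $k$. Since $\ln D$, $h$ and $B$ vanish at $k=0$, integration in $k$ gives
\begin{equation*}
	\ln D+2sh=\frac{k^2}{2}\ln(4s)+B(k)-\frac{k^2}{2}+o(1).
\end{equation*}
Finally $2sh=2ks-\frac{k^2}{2}+o(1)$ by \eqref{p:8} and \eqref{e:2}. Thus $\ln D=-2ks+\frac{k^2}{2}\ln(4s)+B(k)+o(1)$, which is Proposition \ref{prop:const}.\qed

\end{document}
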